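\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\Remark}{\medskip\noindent\textit{Remark.} }
\newcommand{\Thm}[2]{\medskip\noindent\textbf{Theorem #1.} {\itshape #2}\medskip}

\title{\bf Pointwise estimates and singular solutions of elliptic equations with measure valued absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

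\noindent{\small{\bf Abstract.} We consider the equation $-\Delta u+|u|^{q-1}u\,\sigma=\mu$, $q>1$, in a bounded domain of $\R^N$, $N\ge3$, where $\sigma$ is a measure of Morrey type. When $\sigma$ is doubling and obeys a scale invariant Morrey condition, we bound positive solutions from above and below by one explicit potential, in which $\mu$ is cut off by a capacity. We deduce that every nonnegative solution with a compact polar singular set is sigma-moderate, and that the removable sets are those of zero capacity, as conjectured by Saintier and V\'eron. For regular measures of dimension less than $N-1$ the conjecture is false, and no nonempty set is removable. We also determine, for every $\sigma$ of Morrey type, all the measures $\mu$ for which the equation has a solution.}

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^N$, $N\ge3$, be a bounded $C^2$ domain, $q>1$ and $q'=\frac q{q-1}$. Let $\sigma$ be a nonnegative Radon measure in $\R^N$ such that, for some $\theta>N-2$ and locally uniformly in $x$,
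\begin{equation}\label{morrey}
\sigma(B_r(x))\le c\,r^\theta\qquad\text{for }0<r\le1.
\end{equation}
We study the problem
\begin{equation}\label{P}
-\Delta u+|u|^{q-1}u\,\sigma=\mu\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\end{equation}
where $\mu$ is a bounded measure, and the equation
\begin{equation}\label{E}
-\Delta u+|u|^{q-1}u\,\sigma=0\quad\text{in }\Om\setminus K,
\end{equation}
where $K\subset\Om$ is compact. Denote by $\G[\cdot]$ the Green operator of $\Om$ and by $\I[\cdot]$ the Newtonian potential. A solution of \eqref{P} is a function $u\in L^q_\sigma(\Om)$ such that $u+\G[|u|^{q-1}u\sigma]=\G[\mu]$. If it exists it is unique, we denote it by $u_\mu$, and $\mu$ is called \emph{good}. A solution of \eqref{E} is a continuous function which satisfies the equation in the sense of distributions. It is \emph{sigma-moderate} if it is the limit of $u_{\mu_n}$ for an increasing sequence of nonnegative good measures $\mu_n$ carried by $K$. The set $K$ is \emph{removable} if every solution of \eqref{E} extends to a solution in $\Om$.

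When $\sigma$ is the Lebesgue measure, B\'enilan and Brezis \cite{BB} proved that all measures are good if $q<\frac N{N-2}$. Baras and Pierre \cite{BP} showed that the good measures are those which vanish on sets of zero $W^{2,q'}$-capacity, and that the compact sets of zero capacity are the removable ones. The \emph{maximal} solution of \eqref{E} was estimated by capacitary potentials by Labutin \cite{La} and by Marcus and V\'eron \cite{MV2}, who also proved that it is sigma-moderate. The question whether \emph{all} nonnegative solutions are sigma-moderate comes from Dynkin and Kuznetsov \cite{DK}, in the context of boundary singularities. For smooth domains it was settled by Mselati \cite{Ms} ($q=2$), Dynkin \cite{Dy} ($q\le2$) and Marcus \cite{Ma}; see \cite{AM} for related results with variable coefficients. For $u_\mu$ itself, Grigor'yan and Verbitsky \cite{GV} gave a pointwise lower bound, which is matched from above under a smallness condition.

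General measures $\sigma$ were considered by Saintier and V\'eron \cite{SV}, who introduced the capacity
\[
c_q^\sigma(E)=\inf\Big\{\int_\Om f^{q'}d\sigma:\ f\ge0,\ \G[f\sigma]\ge1\text{ on }E\Big\}.
\]
They gave sufficient conditions for $\mu$ to be good, and a necessary one when $\sigma$ is \emph{$\theta$-regular}, that is, when $\sigma(B_r(x))$ is comparable to $r^\theta$ for $x\in\operatorname{supp}\sigma$ and $r\le1$. They characterized removable sets for Muckenhoupt weights only. In \cite[Section 5.5]{SV} they conjectured that every nonnegative solution of \eqref{E} is sigma-moderate, so that removability would be equivalent to $c_q^\sigma(K)=0$.

The answer depends on $\sigma$. Our positive results concern nonzero measures such that, for all $x\in\R^N$ and $0<r\le R$,
\begin{align}
\sigma(B_r(x))&\le C_0\,(r/R)^\theta\,\sigma(B_R(x)),\qquad\theta>N-2,\label{M}\\
\sigma(B_{2r}(x))&\le C_0\,\sigma(B_r(x)).\label{D}
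\end{align}
The first condition is the scale invariant form of \eqref{morrey}, used by Shen \cite{Sh} for Schr\"odinger operators. Both hold for the weights $|x|^a$ with $a>-2$, for reverse H\"older weights of exponent larger than $N/2$, and for many singular measures.

For a ball $B$, a set $E\subset B$ and a measure $\mu\ge0$ we put
\begin{gather*}
c_B(E)=\inf\Big\{\int f^{q'}d\sigma:\ f\ge0,\ f=0\text{ outside }2B,\ \I[f\sigma]\ge1\text{ on }E\Big\},\\
[\mu]_B=\inf\big\{\mu(B\setminus E)+c_B(E):\ E\subset B\text{ Borel}\big\},\\
\PP_R[\mu](x)=\sum_{k=0}^\infty r_k^{2-N}\,[\mu]_{B_{r_k}(x)},\qquad r_k=2^{-k}R.
\end{gather*}
Let $\rho(x)=\dist(x,\partial\Om)$. Our main estimate is the following.

\Thm{A}{Assume \eqref{M} and \eqref{D}, and let $\mu\ge0$ be a good measure. Then at every point $x\in\Om$ where $\I[\mu](x)<\infty$, hence quasi everywhere,
\begin{equation}\label{main}
c\,\PP_{\rho(x)/2}[\mu](x)\le u_\mu(x)\le C\,\PP_{\operatorname{diam}\Om}[\mu](x).
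\end{equation}
The positive constants $c$ and $C$ depend only on $N,q,\theta,C_0$.}

If $[\mu]_B$ is replaced by $\mu(B)$, then $\PP_R[\mu]$ becomes a truncated Newtonian potential. If it is replaced by $c_B(K\cap B)$, one obtains a capacitary potential of the kind used in \cite{La,MV2}. Estimate \eqref{main} covers the whole range between these two regimes. It is an analogue for absorption of the Kilpel\"ainen--Mal\'y estimate \cite{KM}, and to our knowledge it is new even for the Lebesgue measure. Under \eqref{M}, it holds \emph{only if} $\sigma$ is doubling (see the end of Section 3).

The next result proves the conjecture for these measures. Some smallness of $K$ is indispensable, since a solution may vanish on just one side of a sphere.

\Thm{B}{Assume \eqref{M} and \eqref{D}, and let $K\subset\Om$ be a compact polar set. Then every nonnegative solution of \eqref{E} which vanishes on $\partial\Om$ is sigma-moderate.}

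The good measures can be described without \eqref{M} or \eqref{D}. For $0\le f\in L^{q'}_\sigma(\Om)$, let $Z_f$ be the set of points $x\in\Om$ such that
\[
\int_{U\cap\Om}|x-y|^{2-N}f(y)\,d\sigma(y)=\infty\quad\text{for every Borel fine neighbourhood $U$ of $x$}.
\]

\Thm{C}{Let $\mu$ be a bounded signed measure in $\Om$.

\noindent{\rm(I)} Assume only \eqref{morrey}. Then $\mu$ is good if and only if $Z_f$ is $|\mu|$-negligible for every nonnegative $f\in L^{q'}_\sigma(\Om)$.

\noindent{\rm(II)} Assume \eqref{M} and \eqref{D}. Then $\mu$ is good if and only if $|\mu|$ vanishes on the Borel sets of zero $c_q^\sigma$-capacity.}

The criterion in (II) is false for general $\sigma$, even for bounded densities (see Section 5). The last two theorems deal with removability.

\Thm{D}{Assume \eqref{M} and \eqref{D}. A compact set $K\subset\Om$ is removable if and only if $c_q^\sigma(K)=0$.}

\Thm{E}{Let $\sigma$ be $\theta$-regular with support $\Gamma$, where $N-2<\theta<N-1$. For all $y\in\Om$, $x_0\in\Om\setminus(\Gamma\cup\{y\})$ and $t>0$, equation \eqref{E} with $K=\{y\}$ has a nonnegative solution which vanishes on $\partial\Om$ and satisfies $u(x_0)=t$. Hence no nonempty compact set is removable. If $y\in\Gamma$ and $q\ge\frac\theta{N-2}$, then $c_q^\sigma(\{y\})=0$ and none of these solutions is sigma-moderate.}

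We have no criterion of removability for measures outside these two classes.

The classical upper estimates use cut-off functions and the Gagliardo--Nirenberg inequality. These are not available here, because a singular $\sigma$ does not control the Laplacian of a smooth function. We use instead an inequality between the flux emitted by a dyadic cube and the fluxes emitted by its children. A measure of finite energy is then extracted from $\mu$, in the manner of Lyons' theorem on percolation on trees \cite{Ly}. The last step in the proof of Theorem B adapts a convexity argument of Marcus and V\'eron \cite{MV1}. The proof of Theorem C uses the truncation scheme of Brezis, Marcus and Ponce \cite{BMP}, and the sets $Z_f$ are akin to the regular Dirichlet points of Dal Maso and Mosco \cite{DM}; see also \cite{VY}.

\section{Preliminaries}

Unless stated otherwise, measures other than $\sigma$ are bounded and nonnegative. We write $\mu|_E$ for the restriction of $\mu$ to $E$, and $\avg f_B=\sigma(B)^{-1}\int_Bf\,d\sigma$. We refer to \cite{AG,Do} for classical potential theory.

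\subsection{Problems with measure data}

Here we assume only \eqref{morrey}. Let $D$ be a bounded $C^2$ domain, with Green kernel $G_D$ and Green operator $\G_D$. By \eqref{morrey},
\[
\int_{B_\eps(x)}|x-y|^{2-N}d\sigma(y)\le c\,\eps^{\theta+2-N}.
\]
Thus $\sigma$ does not charge polar sets. Cutting off $G_D$ near the diagonal, we also see that $f\mapsto\G_D[f\sigma]$ is compact in $L^1_\sigma(D)$, and from $L^\infty_\sigma(D)$ to $C(\overline D)$. In particular, a locally bounded sequence of solutions of \eqref{E} has a subsequence which converges locally uniformly to a solution.

All our functions are locally differences of superharmonic functions, and their pointwise values are the limits of their Lebesgue averages over balls. For a solution with datum $\mu$ this limit exists wherever $\I[\mu]<\infty$, and inequalities which hold a.e.\ remain true at such points.

\begin{lemma}\label{dom}
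Let $s=-S-\G_D[f\sigma]$, where $S\ge0$ is superharmonic and $f\in L^1_\sigma(D)$. If $f\ge0$ $\sigma$-a.e.\ on $\{s>0\}$, then $s\le0$.
\end{lemma}

\begin{proof}
The inequality $\G_D[f^-\sigma]\le S+\G_D[f^+\sigma]$ holds $f^-\sigma$-a.e., and $f^-\sigma$ does not charge polar sets. By the domination principle \cite[1.V.10]{Do} it holds everywhere.
\end{proof}

We denote by $u_\mu^D$ the solution of \eqref{P} in $D$, and define its \emph{flux} by
\[
\Phi_D(\mu)=\mu(D)-\int_D(u^D_\mu)^q\,d\sigma.
\]

\begin{lemma}\label{basic}
{\rm(I)} If $0\le v\in L^q_\sigma(D)$ and $-\Delta v+v^q\sigma\ge\mu$, then $\mu$ is good in $D$ and $0\le u^D_\mu\le v$. In particular $\mu$ is good if $\G_D[\mu]\in L^q_\sigma(D)$.

\noindent{\rm(II)} The class of good measures is stable under sums, passage to a smaller measure and bounded increasing limits. The map $\mu\mapsto u^D_\mu$ is nondecreasing, subadditive and concave, and $u^D_\mu$ increases with $D$.

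\noindent{\rm(III)} $\Phi_D$ is nonnegative and subadditive. If $\mu$ is carried by $D\subset D'$ and is good in $D'$, then
\begin{equation}\label{fluxmon}
\Phi_{D'}(\mu)+\int_{D'\setminus D}(u^{D'}_\mu)^q\,d\sigma\le\Phi_D(\mu).
\end{equation}
{\rm(IV)} A good measure with compact support in $D$ is good in every bounded $C^2$ domain containing its support.
\end{lemma}

\begin{proof}
(I) Put $g(x,t)=\min\{t_+,v(x)\}^q$. By Schauder's theorem, the map $u\mapsto\G_D[\mu]-\G_D[g(\cdot,u)\sigma]$ has a fixed point $u$ in $L^1_\sigma(D)$. Lemma \ref{dom}, applied to $-u$ and to $u-v$, gives $0\le u\le v$, so $u$ is a solution. The same lemma gives uniqueness. Notice that $t^q$ could be replaced here by any continuous nondecreasing function vanishing at $0$.

(II) and (III). Let $\tau$ be a bounded signed measure with $\G_D[\tau]\ge0$. Then $\tau(D)\ge0$, as one sees by integrating against $\tau$ the potentials $\min\{n\G_D[1],1\}$, which increase to $1$. Hence $\Phi_D\ge0$, and increasing limits are handled by monotone convergence. The function $u^D_\mu+u^D_{\mu'}$ is a supersolution for $\mu+\mu'$, and the restriction of $u_\mu^{D'}$ to $D$ is a supersolution for $\mu$. Together with (I), this gives \eqref{fluxmon} and all of (II) except concavity. A convex combination of solutions is a subsolution, so concavity follows from Lemma \ref{dom}. Finally, $u^D_\mu+u^D_{\mu'}-u^D_{\mu+\mu'}=\G_D[\tau]\ge0$ with $\tau(D)=\Phi_D(\mu)+\Phi_D(\mu')-\Phi_D(\mu+\mu')$.

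(IV) Extend $u=u^D_\mu$ by zero. Since $u$ is bounded near $\partial D$, the function $\I[\mu]-\I[u^q\sigma]-u$ is bounded in $\R^N$. For a large constant $M$, the function $v=\I[\mu]-\I[u^q\sigma]+M$ is therefore at least $u$, belongs to $L^q_{\sigma,loc}$, and satisfies $-\Delta v+v^q\sigma\ge\mu$ in $\R^N$. Apply (I).
\end{proof}

If $0\le\zeta\in C_c^\infty(\Om)$, the measure $\mu_\zeta=(-\Delta\zeta)_+dx+\zeta^q\sigma$ has a bounded potential. It is therefore good, and by Lemma \ref{dom}
\begin{equation}\label{zeta}
u_{\mu_\zeta}\in C(\overline\Om),\qquad u_{\mu_\zeta}\ge\zeta,\qquad\operatorname{supp}\mu_\zeta\subset\operatorname{supp}\zeta.
\end{equation}

\subsection{Polar singular sets}

We still assume only \eqref{morrey}. Let $K\subset\Om$ be compact and polar. Then $\Om\setminus K$ has the same Green kernel as $\Om$, and nonnegative superharmonic functions extend across $K$.

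\begin{lemma}\label{polar}
Let $s$ be subharmonic in $\Om\setminus K$, with $0\le s\le\G[\tau]$. Then the least harmonic majorant of $s$ in $\Om\setminus K$ is $\G[\lambda]$ for some measure $\lambda\le\tau|_K$.
\end{lemma}

\begin{proof}
The subharmonic function $s-\G[\tau|_K]$ lies below $\G[\tau|_{\Om\setminus K}]$, which is a potential of $\Om\setminus K$. Hence $s\le\G[\tau|_K]$. If $h$ is the least harmonic majorant of $s$, then $h$ and $\G[\tau|_K]-h$ extend to potentials in $\Om$, whose measures add up to $\tau|_K$.
\end{proof}

\begin{corollary}\label{polar2}
{\rm(I)} If a solution $z$ of \eqref{E} satisfies $0\le z\le\G[\nu]$, with $\nu$ carried by $K$, then $z=u_\lambda$ for a good measure $\lambda\le\nu$.

\noindent{\rm(II)} Let $z$ be a continuous supersolution of \eqref{E}, and let $\lambda,\lambda'$ be good measures carried by $K$. Then
\[
2z\ge u_{2\lambda}+u_{2\lambda'}\ \Longrightarrow\ z\ge u_{\lambda+\lambda'},\qquad
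z\ge\max\{u_\lambda,u_{\lambda'}\}\ \Longrightarrow\ z\ge u_{\lambda\vee\lambda'}.
\]
\end{corollary}

\begin{proof}
(I) By Lemma \ref{polar} and the Riesz decomposition, $z=\G[\lambda]-\G[z^q\sigma]$ with $\lambda\le\nu$. Since $z\ge0$, we get $\int z^qd\sigma\le\lambda(K)$ as in Lemma \ref{basic}.

(II) In the first case, $(u_{\lambda+\lambda'}-z)_+$ is subharmonic in $\Om\setminus K$ and lies below $\G[(u_{2\lambda}^q+u_{2\lambda'}^q)\sigma]$. It vanishes by Lemma \ref{polar}, since $\sigma(K)=0$. In the second case, $(u_{\lambda\vee\lambda'}-z)_+$ is subharmonic and, by subadditivity, lies below the potentials of $\lambda\vee\lambda'-\lambda$ and of $\lambda\vee\lambda'-\lambda'$. These two measures are mutually singular, so it vanishes again.
\end{proof}

\subsection{Local capacities}

From here to the end of Section 4 we assume \eqref{M} and \eqref{D}. The constants $c,C$ depend only on $N,q,\theta,C_0$. For every ball $B=B_r(x)$ and every $z\in\R^N$,
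\begin{equation}\label{kato}
\int_B|z-y|^{2-N}d\sigma(y)\le Cr^{2-N}\sigma(B).
\end{equation}
This is obvious if $z\notin2B$. Otherwise $B\subset B_{3r}(z)\subset5B$, and we use \eqref{M} on dyadic annuli around $z$, and then \eqref{D}. The natural size of a solution at scale $r$ is
\[
\Lambda(x,r)=\big(r^{N-2}/\sigma(B_r(x))\big)^{\frac1{q-1}}.
\]
By \eqref{M} and \eqref{D} there are $\alpha,\beta>0$ such that, for $r\le R$ and $|z-x|\le R$,
\begin{equation}\label{Lam}
\Lambda(x,R)\le C(r/R)^\alpha\Lambda(x,r),\qquad\Lambda(z,r)\le C(R/r)^\beta\Lambda(x,R).
\end{equation}
Given $\mu$ and a ball $B$, we say that a measure $\nu$ is \emph{$B$-admissible} if
\[
\nu\le\mu|_B\quad\text{and}\quad\int_{2B}\I[\nu]^q\,d\sigma\le\nu(B).
\]

\begin{lemma}\label{dual}
Let $B=B_r(x)$. Every $B$-admissible measure satisfies $\nu(B)\le q'[\mu]_B$ and $\nu(B)\le Cr^{N-2}\Lambda(x,r)$. There exists one such that $\nu(B)\ge c[\mu]_B$.
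\end{lemma}

\begin{proof}
If $f$ competes for $c_B(E)$, then
\[
\nu(E)\le\int f\,\I[\nu]\,d\sigma\le\frac1{q'}\int f^{q'}d\sigma+\frac1q\nu(B).
\]
Adding $\nu(B\setminus E)\le\mu(B\setminus E)$ gives the first bound. The second follows from $\I[\nu]\ge cr^{2-N}\nu(B)$ on $B$. Next consider
\[
L(\phi,f)=\int_B(1-\I[f\sigma])\,\phi\,d\mu+\frac1{q'}\int f^{q'}d\sigma.
\]
Here $\phi$ ranges over the weak$^*$ compact set $\{0\le\phi\le1\}$ of $L^\infty(\mu|_B)$, and $f\ge0$ is bounded and vanishes outside $2B$. The function $L$ is affine and continuous in $\phi$, and convex in $f$. By the minimax theorem \cite[Theorem 2.4.1]{AH},
\[
\max_{\nu\le\mu|_B}\Big\{\nu(B)-\frac1q\int_{2B}\I[\nu]^qd\sigma\Big\}
=\inf_f\Big\{\int_B(1-\I[f\sigma])_+d\mu+\frac1{q'}\int f^{q'}d\sigma\Big\}.
\]
Taking $E=B\cap\{\I[f\sigma]\ge\frac12\}$ shows that the right-hand side is at least $c[\mu]_B$. A maximizer $\nu$ is $B$-admissible, as one sees by comparing it with $t\nu$ and letting $t\uparrow1$.
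\end{proof}

\section{Pointwise estimates}

\subsection{The Keller--Osserman inequality}

\begin{lemma}\label{KO}
If $u\ge0$ solves $\Delta u=u^q\sigma$ in $B_r(x)$, then $u(x)\le C\Lambda(x,r)$.
\end{lemma}

\begin{proof}
Let $B=B_s(z)\Subset B_r(x)$ and $B'=\frac14B$. The function $h=u+\G_B[u^q\sigma]$ is harmonic in $B$ and equals $u$ on $\partial B$. Put $d=h(z)-u(z)=\G_B[u^q\sigma](z)$. For $y\in B$ we have $\avg{G_B(\cdot,y)}_{B'}\le CG_B(z,y)$. This follows from \eqref{kato} if $y\in\frac12B$, and from Harnack's inequality otherwise. Hence
\[
\avg u_{B'}\ge c\,h(z)-Cd\ge c\,u(z)-Cd.
\]
Thus either $d\ge c\,u(z)$ or $\avg u_{B'}\ge c\,u(z)$. In the second case, by Jensen's inequality,
\[
d\ge cs^{2-N}\sigma(B')\,u(z)^q\ge c\,u(z)\big(u(z)/\Lambda(z,s)\big)^{q-1}.
\]
Consequently there is $c_1>0$ such that
\begin{equation}\label{growth}
u(z)\ge\Lambda(z,s)\quad\Longrightarrow\quad\max_{\partial B_s(z)}u\ge h(z)\ge(1+c_1)u(z).
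\end{equation}
Set $s_j=\eps r(1+c_1)^{-j/\beta}$, with $\eps$ such that $\sum_{j\ge0}s_j=r/2$. Suppose that $u(x)\ge C\eps^{-\beta}\Lambda(x,r)$, with $C$ as in \eqref{Lam}. Starting from $z_0=x$, we obtain from \eqref{growth} points $z_j$ with $|z_{j+1}-z_j|=s_j$ and $u(z_j)\ge(1+c_1)^ju(x)\ge\Lambda(z_j,s_j)$. This is impossible, since $u$ is bounded in $B_{r/2}(x)$.
\end{proof}

\subsection{The flux of a dyadic cube}

In this subsection $\mu$ is a good measure with compact support in $\Om$. For a half-open dyadic cube $Q$ with centre $x_Q$ and side $\ell_Q$, put $R_Q=N\ell_Q$ and
\[
D_Q=B_{R_Q}(x_Q),\qquad D_Q^*=\tfrac32D_Q,\qquad m_Q=\Phi_{D_Q^*}(\mu|_Q),\qquad\gamma_Q=\ell_Q^{(2-N)q}\sigma(Q).
\]
The flux $m_Q$ is defined by Lemma \ref{basic}-(IV), and $0\le m_Q\le\mu(Q)$. Note that $D^*_{Q'}\subset D_Q$ for each child $Q'$ of $Q$.

Let $D=B_T(x_Q)\supset D_Q^*$ and $u=u^D_{\mu|_Q}$. Denote by $\bar u(s)$ the mean of $u$ on $\partial B_s(x_Q)$, and write $G_D(x_Q,y)=k(|y-x_Q|)$. For $R_Q\le s<T$, Newton's theorem gives
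\[
\bar u(s)=k(s)\mu(Q)-\int_Dk\big(\max\{s,|y-x_Q|\}\big)\,u^q(y)\,d\sigma(y).
\]
Since $k$ is positive and decreasing, and $u\ge u^{D_Q^*}_{\mu|_Q}$ in $D_Q^*$, it follows that
\begin{equation}\label{means}
\bar u(s)\ge k(s)\Phi_D(\mu|_Q),\qquad\text{and}\qquad\bar u(s)\le k(s)\,m_Q\ \text{ if }s\ge\tfrac32R_Q.
\end{equation}
Take $T$ large, so that $u_{\mu|_Q}\le u$. As $u$ is subharmonic outside $\overline Q$, the mean value inequality on $B_{|x-x_Q|/2}(x)$ yields
\begin{equation}\label{far}
u_{\mu|_Q}(x)\le C\,m_Q\,|x-x_Q|^{2-N}\qquad\text{if }x\in\Om,\ |x-x_Q|\ge3R_Q.
\end{equation}

The next lemma is the key point. In \eqref{rec} it is essential that the coefficients of $m_Q$ and $m_{Q'}$ are exactly $1$.

\begin{lemma}\label{flux}
The numbers $a_Q=\gamma_Qm_Q^{q-1}$ satisfy $a_Q\le C$ and
\begin{equation}\label{rec}
(1+c\,a_Q)\,m_Q\le\sum_{Q'\text{ child of }Q}m_{Q'}.
\end{equation}
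\end{lemma}

\begin{proof}
Let $u=u^{D_Q^*}_{\mu|_Q}$ and $J=\int_{D_Q^*\setminus D_Q}u^qd\sigma$. By Lemma \ref{basic}-(III),
\[
m_Q+J\le\Phi_{D_Q}(\mu|_Q)\le\sum_{Q'}\Phi_{D_Q}(\mu|_{Q'})\le\sum_{Q'}m_{Q'}.
\]
It remains to bound $a_Q$ from above and $J$ from below. By \eqref{means} there is a point $z$ with $|z-x_Q|=\frac54R_Q$ and $u(z)\ge c\,\ell_Q^{2-N}m_Q$. The ball $B=B_{R_Q/4}(z)$ lies in $D_Q^*\setminus D_Q$, and $\sigma(B)$ is comparable to $\sigma(Q)$. Lemma \ref{KO} in $B$ therefore gives $a_Q\le C$.

The function $h=u+\G_B[u^q\sigma]$ is harmonic and nonnegative in $B$, and $h(z)\ge u(z)$. By Harnack's inequality and \eqref{kato},
\[
\avg u_{B/2}=\avg h_{B/2}-\avg{\G_B[u^q\sigma]}_{B/2}\ge\ell_Q^{2-N}(c\,m_Q-CJ).
\]
So either $J\ge c\,m_Q$ or $\avg u_{B/2}\ge c\,\ell_Q^{2-N}m_Q$. In the first case $J\ge c\,a_Qm_Q$, because $a_Q\le C$. In the second case the same inequality follows from $J\ge\sigma(B/2)\avg u_{B/2}^q$.
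\end{proof}

\begin{proposition}\label{extract}
For every dyadic cube $Q_0$ there is a measure $\nu\le\mu|_{Q_0}$ such that $\nu(Q_0)=m_{Q_0}$ and
\[
\int_{B_{200R_{Q_0}}(x_{Q_0})}\I[\nu]^q\,d\sigma\le C\nu(Q_0).
\]
\end{proposition}

\begin{proof}
All the cubes below are dyadic subcubes of $Q_0$.

\step{Step 1: Construction of $\nu$.} Put $t_{Q_0}=1$. Once $t_Q$ is defined, assign to each child $Q'$ of $Q$ the same number
\[
t_{Q'}=t_Q\,m_Q\Big/\sum_{Q''\text{ child of }Q}m_{Q''},
\]
with $t_{Q'}=0$ if $m_Q=0$. By \eqref{rec}, $t_{Q'}\le t_Q/(1+ca_Q)$. The set function $Q\mapsto t_Qm_Q$ is additive, and $t_Qm_Q\le\mu(Q)$. Its densities with respect to $\mu$ on the successive generations form a martingale with values in $[0,1]$. The limit is the density of a measure $\nu\le\mu|_{Q_0}$ with $\nu(Q)=t_Qm_Q$ for all $Q$. Since $a_Q\le C$,
\[
\gamma_Q\,\nu(Q)^{q-1}=a_Q\,t_Q^{q-1}\le C\big(t_Q^{q-1}-t_{Q'}^{q-1}\big).
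\]
Summing over the cubes which contain a point $y$, we get $\sum_{Q\ni y}\gamma_Q\nu(Q)^{q-1}\le C$. Put $b_Q=\ell_Q^{2-N}\nu(Q)$. Integration with respect to $\nu$ gives
\begin{equation}\label{wolff}
\sum_Qb_Q^q\,\sigma(Q)\le C\nu(Q_0).
\end{equation}

\step{Step 2: The energy of $\nu$.} What is needed now is a weighted inequality of Hedberg--Wolff type \cite{HW,COV}. We include a proof. First,
\[
\I[\nu]\le Cb_{Q_0}+C\sum_Qb_Q\chi_{3Q},
\]
and the term $b_{Q_0}$ is controlled by \eqref{wolff} and \eqref{D}. By \eqref{M} and \eqref{D}, $\sigma(Q)\le C(\ell_Q/\ell_P)^\theta\sigma(P)$ for $Q\subset P$. As $\theta>N-2$, summation by generations gives
\begin{equation}\label{pack}
\sum_{Q\subset P}b_Q\,\sigma(Q)\le C\,b_P\,\sigma(P).
\end{equation}
Let $f\ge0$ with $\|f\|_{L^{q'}_\sigma}=1$, and let $F$ be its uncentred maximal function with respect to $\sigma$. By doubling, $\|F\|_{L^{q'}_\sigma}\le C$ and $\int_{3Q}f\,d\sigma\le C\sigma(Q)\inf_QF$. Put $b^*=\sup_Qb_Q\chi_Q$. Applying \eqref{pack} to the maximal cubes contained in $\{F>t\}$, we obtain
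\begin{align*}
\sum_Qb_Q\int_{3Q}f\,d\sigma&\le C\int_0^\infty\sum_{Q\subset\{F>t\}}b_Q\,\sigma(Q)\,dt\\
&\le C\int_0^\infty\int_{\{F>t\}}b^*\,d\sigma\,dt\le C\|b^*\|_{L^q_\sigma}.
\end{align*}
Since $\|b^*\|^q_{L^q_\sigma}\le\sum_Qb_Q^q\sigma(Q)$, the claim follows from \eqref{wolff} by duality.
\end{proof}

\subsection{Proof of Theorem A}

Fix $x\in\Om$ with $\I[\mu](x)<\infty$; in particular $\mu(\{x\})=0$. For $R>0$ and $k\ge-1$, write $r_k=2^{-k}R$, $B^k=B_{r_k}(x)$ and $A^k=B^k\setminus B^{k+1}$. Theorem A follows from the next two propositions and the monotonicity of $\mu\mapsto u_\mu$.

\begin{proposition}\label{upper}
If $\mu$ is good and concentrated in $B_R(x)$, then $u_\mu(x)\le C\,\PP_R[\mu](x)$.
\end{proposition}

\begin{proof}
For a compact set $F\subset\Om\setminus\{x\}$ we have $u_\mu(x)\le u_{\mu|_F}(x)+\G[\mu|_{\Om\setminus F}](x)$, and the last term can be made arbitrarily small. So we may assume that $\mu$ has compact support in $\Om\setminus\{x\}$. Then only finitely many $A^k$ carry mass.

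Cover $A^k$ by the dyadic cubes $Q$ which meet it and satisfy $r_k/40<R_Q\le r_k/20$. Their number is at most $C$. For each of them, $|x-x_Q|\ge r_k/4\ge3R_Q$ and $2B^k\subset B_{200R_Q}(x_Q)$. Apply \eqref{far} and Proposition \ref{extract} to $\mu|_{A^k}$ and $Q$. We obtain a measure $\nu\le\mu|_{A^k\cap Q}$ such that
\[
u_{\mu|_{A^k\cap Q}}(x)\le Cr_k^{2-N}\nu(B^k),
\]
and such that $c\nu$ is $B^k$-admissible. By Lemma \ref{dual}, $\nu(B^k)\le C[\mu]_{B^k}$. We conclude by summing over $Q$ and $k$, using subadditivity.
\end{proof}

\begin{proposition}\label{lower}
If $B_{2R}(x)\subset\Om$, there is a good measure $\nu\le\mu$ such that $u_\nu(x)\ge c\,\PP_R[\mu](x)$. If $\mu(B_\delta(x))=0$, then $\nu(\Om)$ is bounded by a constant which depends on $x,R,\delta,\sigma,q$ but not on $\mu$.
\end{proposition}

\begin{proof}
Taking unions of the sets $E$ and suprema of the functions $f$ in the definition of $[\,\cdot\,]_B$, we find $[\mu]_{B^k}\le\sum_{j\ge k}[\mu|_{A^j}]_{B^j}$. For $j\ge0$, Lemma \ref{dual} provides a $B^j$-admissible measure $\nu_j\le\mu|_{A^j}$ with $\nu_j(B^j)\ge c[\mu|_{A^j}]_{B^j}$. Put
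\[
b_j=r_j^{2-N}\nu_j(B^j),\qquad S=\sum_{j\ge0}b_j,\qquad\Lambda_j=\Lambda(x,r_j).
\]
Then $c\,\PP_R[\mu](x)\le S\le C\,\I[\mu](x)<\infty$ and $b_j\le C\Lambda_j$.

We may assume that $S>0$. Let $i$ be the least index with $\sum_{j\le i}b_j>S/2$. Then $\sum_{j\ge i}b_j\ge S/2$, and $S\le C\Lambda_i$ by \eqref{Lam}. Put $\eta=\sum_{j\ge i}\nu_j$ and $D=B^{i-1}\subset\Om$. For $k\ge i-1$ we have
\[
\I[\eta]\le CS+\sum_{j\ge i,\ |j-k|\le1}\I[\nu_j]\qquad\text{on }A^k,
\]
and $A^k\subset2B^j$ for the indices $j$ in the sum. Since $r_k^{2-N}\sigma(B^k)=\Lambda_k^{1-q}$, admissibility and \eqref{Lam} give
\[
\int_D|y-x|^{2-N}\,\I[\eta]^q\,d\sigma(y)\le CS^q\sum_{k\ge i-1}\Lambda_k^{1-q}+C\sum_{j\ge i}b_j\le CS^q\Lambda_i^{1-q}+CS\le CS.
\]
As $\I[\eta]$ is bounded outside $D$, it follows that $\eta$ is good. Moreover $\G_D[\eta](x)\ge cS$. Therefore
\[
u_{\eps\eta}(x)\ge u^D_{\eps\eta}(x)\ge\eps\,\G_D[\eta](x)-\eps^q\,\G_D\big[\I[\eta]^q\sigma\big](x)\ge(c\eps-C\eps^q)S.
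\]
We take $\nu=\eps\eta$ with a small constant $\eps$. If $\mu(B_\delta(x))=0$, then $\nu(\Om)\le C\sum_{r_j>\delta}r_j^{N-2}\Lambda_j$.
\end{proof}

\Remark Suppose that \eqref{M} holds, and that the upper bound in \eqref{main} holds for all balls $\Om$ with one constant. Then $\sigma$ is doubling. Indeed, take $\Om=B_{2r}(x)$ and $\mu=\mu_\zeta$ as in \eqref{zeta}, with $\zeta=M$ on $\partial B_r(x)$ and $\zeta=0$ in $B_{r/2}(x)$. Constant functions $f$ show that $c_B(B)\le Cs^{N-2}\Lambda(x,2s)$ for $B=B_s(x)$. Hence $u_\mu(x)\le C\Lambda(x,2r)$. On the other hand $u_\mu\ge M-M^q\G_{B_r(x)}[\sigma]$ in $B_r(x)$ by comparison, so \eqref{M} gives
\[
u_\mu(x)\ge M-CM^qr^{2-N}\sigma(B_r(x)).
\]
Optimizing in $M$, we get $\Lambda(x,r)\le C\Lambda(x,2r)$, which is \eqref{D}.

\section{Sigma-moderate solutions: proof of Theorem B}

Let $u\ge0$ be a solution of \eqref{E} which vanishes on $\partial\Om$, with $K$ polar.

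\step{Step 1: The largest sigma-moderate minorant.} Let $\cA$ be the set of good measures $\lambda$ carried by $K$ such that $u_\lambda\le u$. Let $\cA_\infty$ be the set of those $\lambda$ such that $k\lambda\in\cA$ for all $k\in\mathbb N$. By Corollary \ref{polar2}-(II), both sets are stable under $\vee$. Put
\[
u^*=\sup_{\lambda\in\cA}u_\lambda,\qquad v=\sup_{\lambda\in\cA_\infty}u_\lambda,\qquad w=u-u^*.
\]
Both families are directed and locally equicontinuous in $\Om\setminus K$. Each supremum is therefore the locally uniform limit of $u_{\lambda_n}$ along an increasing sequence $\lambda_n$. Thus $u^*$ and $v$ are sigma-moderate solutions, and $v\le u^*\le u$. We have to prove that $w=0$.

\step{Step 2: Truncation.} Let $\lambda\in\cA$ and $M>0$. Put
\[
\phi=\min\{u-u_\lambda,M\},\qquad F=(u_\lambda+\phi)^q-u_\lambda^q\in L^1_\sigma(\Om).
\]
By Kato's inequality \cite{BrP}, $-\Delta\phi+F\sigma\ge0$ in $\Om\setminus K$, with equality where $u-u_\lambda<M$. Hence $\phi+\G[F\sigma]$ extends to a superharmonic function in $\Om$ which vanishes on $\partial\Om$. It is the potential of a measure $\mu_M$ supported in $K\cup\{u-u_\lambda\ge M\}$. These compact sets decrease to $K$ as $M\to\infty$. By construction $\lambda+\mu_M$ is good, and
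\begin{equation}\label{trunc}
u_{\lambda+\mu_M}=u_\lambda+\phi\le u,\qquad\phi\le u_{\mu_M},
\end{equation}
where the last inequality comes from subadditivity.

Let $R=\frac13\dist(K,\partial\Om)$, and fix $x$ with $0<\dist(x,K)<R$. For $M$ large, $w(x)\le\phi(x)$ and $\mu_M$ vanishes on $B_\delta(x)$, where $\delta=\frac12\dist(x,K)$. Split $\mu_M$ into its parts inside and outside $B_R(x)$. By \eqref{trunc}, Proposition \ref{upper} and Lemma \ref{KO},
\[
w(x)\le C\,\PP_R[\mu_M](x)+C\Lambda(x,R).
\]
Proposition \ref{lower} now gives good measures $\nu_M\le\mu_M$ such that
\begin{equation}\label{nuM}
\nu_M(\Om)\le L,\qquad w(x)\le C_1u_{\nu_M}(x)+C_2.
\end{equation}
Here $L$ is independent of $\lambda$ and $M$, while $C_1$ and $C_2$ are also independent of $x$. By concavity and \eqref{trunc},
\begin{equation}\label{conc}
u_{2\lambda}+u_{\nu_M}\le2u_{\lambda+\nu_M/2}\le2u.
\end{equation}

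\step{Step 3: We claim that $w(x)\le C_1v(x)+C_2$.} Consider a sequence of good measures $\nu_n$ of mass at most $L$, whose supports shrink to $K$. Along a subsequence, $\nu_n$ converges weakly to a measure $\bar\nu$ on $K$, and $u_{\nu_n}$ converges locally uniformly in $\Om\setminus K$ to a solution below $\G[\bar\nu]$. By Corollary \ref{polar2}-(I), this limit is $u_\nu$ for a good measure $\nu\le\bar\nu$.

For $\lambda\in\cA$, let $\cZ_\lambda$ be the set of functions $u_\nu$, with $\nu$ good and carried by $K$, such that
\[
\nu(K)\le L,\qquad w(x)\le C_1u_\nu(x)+C_2,\qquad u_{2\lambda}+u_\nu\le2u.
\]
By the preceding observation $\cZ_\lambda$ is compact in $C(\Om\setminus K)$. It is also nonempty, by letting $M\to\infty$ in \eqref{nuM} and \eqref{conc}. Since $\cZ_{\lambda\vee\lambda'}\subset\cZ_\lambda\cap\cZ_{\lambda'}$, some $u_\nu$ belongs to all the $\cZ_\lambda$. By Corollary \ref{polar2}-(II),
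\[
\lambda+\nu/2\in\cA\qquad\text{for \emph{every} }\lambda\in\cA.
\]
Starting from $\lambda=0$ and iterating, we get $\nu\in\cA_\infty$. Hence $u_\nu\le v$, and the claim follows.

\step{Step 4: End of the proof.} By convexity, and since $v\le u^*$,
\begin{equation}\label{lin}
\Delta w=\big(u^q-(u^*)^q\big)\sigma\ge qv^{q-1}w\,\sigma\qquad\text{in }\Om\setminus K.
\end{equation}
Thus $\Delta(w-C_1v)\ge v^{q-1}(w-C_1v)\sigma$, and $(w-C_1v)_+$ is subharmonic in $\Om\setminus K$. This function vanishes on $\partial\Om$, and it is bounded by Step 3. As $K$ is polar, it is zero. Put $\eps=1/(2C_1)$ and $z=v-\eps w$. Then $z\ge v/2$, and by \eqref{lin} and convexity
\[
\Delta z\le\big(v^q-q\eps v^{q-1}w\big)\sigma\le z^q\sigma.
\]
If $\lambda\in\cA_\infty$, then $2z\ge v\ge u_{2\lambda}$, so $z\ge u_\lambda$ by Corollary \ref{polar2}-(II) with $\lambda'=0$. Taking the supremum over $\lambda$ gives $z\ge v$, that is, $w=0$.\qed

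\section{Good measures: proof of Theorem C}

\subsection{The general case}

In this subsection we assume only \eqref{morrey}. Let $X$ be the Brownian motion with generator $\Delta$, killed at its exit time $T$ from $\Om$. The potential $\G[\sigma]$ is bounded and continuous. So there is a continuous additive functional $A$ such that $A^f_t=\int_0^tf(X_s)\,dA_s$ satisfies $\mathbb E_xA_T^f=\G[f\sigma](x)$ for all $x$ and all Borel $f\ge0$ (see \cite[Chapters IV and VI]{BG}). Put
\[
\psi_f(x)=\mathbb E_x\exp(-A_T^f).
\]
This function decreases when $f$ increases. For bounded $f$, the Markov property gives $\psi_f+\G[f\psi_f\sigma]=1$.

\begin{lemma}\label{FK}
If $0\le f\in L^{q'}_\sigma(\Om)$, then $\{\psi_f=0\}\subset Z_f$.
\end{lemma}

\begin{proof}
Let $x\notin Z_f$, and choose a fine neighbourhood $U$ of $x$ with $\G[f\chi_U\sigma](x)<\infty$. Almost surely, the exit time $T_U$ from $U$ is positive and $A^f_{T_U}<\infty$. Since $\G[f\sigma]$ is finite a.e.\ and $X_t$ has a density, almost surely $\int_t^Tf(X_s)\,dA_s<\infty$ for all rational $t\in(0,T)$. Hence $A_T^f<\infty$ almost surely, and $\psi_f(x)>0$.
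\end{proof}

\noindent\textit{Proof of assertion {\rm(I)}.}

\step{Step 1: The condition is necessary.} Let $u$ solve \eqref{P}, and let $0\le f\in L^{q'}_\sigma(\Om)$. Put
\[
\tau=\mu^-+|u|^q\sigma,\qquad F=\{\G[\mu^+]\le2\G[\tau]\},\qquad U=\Om\setminus F.
\]
We have $\G[\mu^+]\le2u$ quasi everywhere on $U$. Hence
\[
\int\G[f\chi_U\sigma]\,d\mu^+=\int_Uf\,\G[\mu^+]\,d\sigma\le2\int f|u|\,d\sigma<\infty.
\]
Therefore $\mu^+$-almost every point at which $F$ is thin lies outside $Z_f$. Also, $Z_f$ is contained in the polar Borel set $P=\{\G[f\sigma]=\infty\}$. So it suffices to show that $\eta=\mu^+|_K$ is zero whenever $K\subset P$ is a compact set at no point of which $F$ is thin.

For such a $K$, the potential $\G[\eta]$ coincides with its balayage on $F$ (see \cite[Theorem 7.3.4]{AG}). Since $\G[\eta]\le2\G[\tau]$ on $F$, this inequality holds everywhere. By Lemma \ref{polar}, $\eta\le2\tau|_K=2\mu^-|_K$, so $\eta=0$. The same argument applies to $\mu^-$.

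\step{Step 2: The condition is sufficient if $\mu\ge0$.} Suppose that $\mu$ is not good. By Lemma \ref{basic}-(II), among the good measures below $\mu$ there is one, $\mu_g$, of maximal mass. Then $\mu-\mu_g$ is nonzero and dominates no nonzero good measure. The restrictions of $\mu$ to compact subsets of $\{\G[\mu]\le n\}$ have bounded potentials and are good. So $\mu-\mu_g$ is concentrated on the polar set $\{\G[\mu]=\infty\}$. Let $\eta\neq0$ be its restriction to a compact polar set $K$.

Fix $\eps\in(0,1)$. By the proof of Lemma \ref{basic}-(I), there is $w_n\ge0$ such that
\[
w_n+\G[f_nw_n\sigma]=\eps\,\G[\eta],\qquad f_n=\min\{w_n,n\}^{q-1}.
\]
We have $\int f_n^{q'}d\sigma\le\int f_nw_n\,d\sigma\le\eps\eta(K)$. Along a subsequence, $w_n$ converges locally uniformly in $\Om\setminus K$ to a solution of \eqref{E}. By Corollary \ref{polar2}-(I) the limit is $u_\lambda$ for a good $\lambda\le\eta$, so it is zero. Write $\psi=\psi_{f_n}$. By the symmetry of the Green kernel,
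\[
\eps\int f_n\psi\,\G[\eta]\,d\sigma=\int f_nw_n\big(\psi+\G[f_n\psi\sigma]\big)\,d\sigma=\int f_nw_n\,d\sigma.
\]
Let $\zeta\in C_c^\infty(\Om)$, with $0\le\zeta\le1$ and $\zeta=1$ near $K$. Then
\[
\eps\int\psi_{f_n}\,d\eta=\eps\eta(K)-\int f_nw_n\,d\sigma\le-\int w_n\Delta\zeta\,dx\longrightarrow0.
\]
Taking $\eps=2^{-j}$ and $n$ large, we obtain functions $g_j\ge0$ with $\int g_j^{q'}d\sigma\le2^{-j}\eta(K)$ and $\int\psi_{g_j}d\eta\le2^{-j}$. Then $f=\sup_jg_j$ belongs to $L^{q'}_\sigma(\Om)$, and $\psi_f=0$ $\eta$-a.e. By Lemma \ref{FK}, $Z_f$ is not $\mu$-negligible.

\step{Step 3: Signed measures.} If $|\mu|$ satisfies the condition, then $\mu^+$ and $\mu^-$ are good by Step 2. We repeat the proof of Lemma \ref{basic}-(I), truncating $t$ between $-u_{\mu^-}(x)$ and $u_{\mu^+}(x)$. By Lemma \ref{dom} the fixed point lies between these two functions, so it solves \eqref{P}.\qed

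\Remark Let $0\in\Om$, $q>\frac N{N-2}$ and $\sigma=\chi_Fdx$, where $F$ is the union of the balls $B_{2^{-k}k^{-2}}(x_k)$, $k\ge2$, and $|x_k|=2^{-k}$. Then $\G[\delta_0]\notin L^q_\sigma(\Om)$, so $c_q^\sigma(\{0\})=0$ by \eqref{null} below. By Wiener's test $F$ is thin at $0$, so $0$ belongs to no $Z_f$. Thus $\delta_0$ is good, although it charges a set of zero capacity.

\subsection{The doubling case}

By the dual definition of capacity \cite[Theorem 2.5.1]{AH}, for any $\sigma$ and any compact $K\subset\Om$,
\begin{equation}\label{null}
c_q^\sigma(K)=0\iff K\text{ carries no measure }\nu\ne0\text{ with }\I[\nu]\in L^q_\sigma(\Om).
\end{equation}

\noindent\textit{Proof of assertion {\rm(II)}.} The set $Z_f$ is contained in $\{\G[f\sigma]=\infty\}$, which has zero capacity. So the condition is sufficient by (I).

Conversely, let $\mu$ be good, let $K$ be compact with $c_q^\sigma(K)=0$, and put $\eta=|\mu|\,|_K$. By (I), $\eta$ is good. By \eqref{null}, the only measure admissible for $\eta$ in any ball $B$ is zero. Hence $[\eta]_B=0$ by Lemma \ref{dual}, and $u_\eta=0$ by Theorem A. It follows that $\eta=0$. Inner regularity extends the conclusion to Borel sets.\qed

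\section{Removable singularities}

\subsection{Proof of Theorem D}

\step{Step 1: The condition is necessary.} If $c_q^\sigma(K)>0$, take $\nu\neq0$ as in \eqref{null}. For $x\in\Om\setminus K$ and small $\eps$,
\[
u_{\eps\nu}(x)\ge\eps\,\G[\nu](x)-\eps^q\,\G\big[\G[\nu]^q\sigma\big](x)>0.
\]
A solution in the whole of $\Om$ which vanishes on $\partial\Om$ is zero, by the maximum principle. So the restriction of $u_{\eps\nu}$ to $\Om\setminus K$ has no extension.

\step{Step 2: The condition is sufficient.} Let $c_q^\sigma(K)=0$. By \eqref{null}, $K$ is polar, and its capacity is zero relative to any smaller domain containing it. Let $u$ be a solution of \eqref{E}. After shrinking $\Om$, we may assume that $u$ is continuous up to $\partial\Om$ and that $|u|\le M$ there.

Put $K_n=\{x:\dist(x,K)\le1/n\}$. For $n$ large, choose $0\le\zeta_n\in C_c^\infty(\Om)$ supported in $K_n$, with $\zeta_n\ge|u|$ on $\partial K_{2n}$. Let $\mu_n=\mu_{\zeta_n}$ be as in \eqref{zeta}. The function $(|u|-M-u_{\mu_n})_+$ is subharmonic in $\Om\setminus K_{2n}$ and vanishes on the boundary of this set. Hence
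\[
|u|\le M+u_{\mu_n}\qquad\text{in }\Om\setminus K_{2n}.
\]
Fix a ball $B$, and let $\nu_n\le\mu_n$ be given by Lemma \ref{dual}. The masses of the $\nu_n$ are bounded, and so are the norms of $\I[\nu_n]$ in $L^q_\sigma(\Om)$. Any weak limit $\nu$ is carried by $K$, and $\I[\nu]\in L^q_\sigma(\Om)$ by Fatou's lemma. Thus $\nu=0$, and $[\mu_n]_B\to0$.

For fixed $x\notin K$ and large $n$, only a fixed finite number of balls contribute to $\PP_{\operatorname{diam}\Om}[\mu_n](x)$. By Theorem A, $u_{\mu_n}(x)\to0$, so $|u|\le M$. Then $u+\G[|u|^{q-1}u\sigma]$ is bounded and harmonic outside the polar set $K$. It extends harmonically across $K$, and this provides the extension of $u$.\qed

\subsection{Regular measures of small dimension}

Let $\sigma$ and $\Gamma$ be as in Theorem E, and put $\delta(x)=\dist(x,\Gamma)$. Solutions are harmonic outside $\Gamma$. The next lemma shows that they satisfy a Harnack type inequality, like solutions of a linear equation.

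\begin{lemma}\label{harnack}
Let $O$ be a domain, $F\subset O$ a compact set and $x_0\in O\setminus\Gamma$. There is a constant $C$ such that $\sup_Fz\le Cz(x_0)$ for every nonnegative subharmonic function $z$ in $O$ which is harmonic in $O\setminus\Gamma$.
\end{lemma}

\begin{proof}
By regularity, the part of $\Gamma$ in a ball of radius $r\le3$ is covered by $C\eps^{-\theta}$ balls of radius $\eps r$. In particular $\mathcal H^{N-1}(\Gamma)=0$, and $O\setminus\Gamma$ is connected.

We use the following observation from \cite{DFM}. For each $L\ge1$ there is $\eps_L>0$ such that, if $|a-b|\le Lr\le1$, then some segment $[a+h,b+h]$ with $|h|<r$ stays at distance at least $\eps_Lr$ from $\Gamma$. Indeed, take $h$ in a hyperplane orthogonal to $b-a$. By the covering property, the vectors $h$ whose segment comes within $\eps r$ of $\Gamma$ form a set of $(N-1)$-measure at most $C_L\eps^{N-1-\theta}r^{N-1}$. Since $\theta<N-1$, this is less than the measure of the disc $\{|h|<r\}$ when $\eps$ is small.

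Let $F'\subset O$ be a compact neighbourhood of $F$. Choose $r_0\le\frac12$ such that $B_{4r_0}(x)\subset O$ for $x\in F'$. Let $x\in F'\setminus\Gamma$ and $r=2^{-j}r_0$. The observation with $a=b=x$ gives a point $x_r\in B_r(x)$ with $\delta(x_r)\ge\eps_1r$. Applied again with radius $\eps_1r/4$, it joins $x_r$ to $x_{r/2}$ by three segments which lie in $B_{2r}(x)$ at distance at least $cr$ from $\Gamma$. Hence $z(x_{r/2})\le Cz(x_r)$ by Harnack's inequality. Moreover $z(x)\le Cz(x_r)$ as soon as $r\le\delta(x)/2$, and $x_{r_0}$ stays in a fixed compact subset of $O\setminus\Gamma$. Therefore, for some $m>0$,
\[
z(x)\le Cz(x_0)\min\{1,\delta(x)\}^{-m}\qquad\text{for }x\in F'\setminus\Gamma.
\]
By the covering property, $\delta^{-mp}$ is integrable on $F'$ if $0<mp<N-\theta$. We conclude with the local bound $\sup_Fz\le C\big(\int_{F'}z^pdx\big)^{1/p}$, which holds for every $p>0$ (see \cite[Theorem 9.20]{GT}).
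\end{proof}

\noindent\textit{Proof of Theorem E.}

\step{Step 1: Existence.} For $n$ large and $s\ge0$, let $u_{n,s}$ solve \eqref{P} with $\mu=s\chi_{B_{1/n}(y)}dx$. By subadditivity and monotonicity, $u_{n,s}(x_0)$ is continuous in $s$, and it vanishes for $s=0$. In the connected open set $\Om\setminus\Gamma$ we have $-\Delta u_{n,s}=s\chi_{B_{1/n}(y)}$. Hence $u_{n,s}(x_0)$ is at least $s$ times the Green potential of $\chi_{B_{1/n}(y)}$ in that set, and it tends to infinity with $s$. Choose $s_n$ such that $u_n=u_{n,s_n}$ satisfies $u_n(x_0)=t$.

Apply Lemma \ref{harnack} in $O=\Om\setminus\overline{B_\eps(y)}$. For every small $\eps$, the $u_n$ with $n>1/\eps$ are locally uniformly bounded in $O$. By the maximum principle they are also bounded by $C\,\G[\delta_y]$ near $\partial\Om$. A subsequence therefore converges locally uniformly in $\Om\setminus\{y\}$ to the required solution.

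If $K\neq\emptyset$ is compact, take $y\in K$ and $x_0\notin K\cup\Gamma$. The solution just constructed is not zero in $\Om\setminus K$ and vanishes on $\partial\Om$. It cannot be extended, so $K$ is not removable.

\step{Step 2: The case $y\in\Gamma$ and $q\ge\frac\theta{N-2}$.} Here $\I[\delta_y]\notin L^q_\sigma(\Om)$, so $c_q^\sigma(\{y\})=0$ by \eqref{null}. It remains to prove that $k\delta_y$ is not good for any $k>0$. Suppose that $u=k\G[\delta_y]-\G[u^q\sigma]$ with $u\in L^q_\sigma(\Om)$, and let $B=B_r(y)$. By regularity, the functions $x\mapsto r^{N-2}\avg{G_\Om(x,\cdot)}_B$ are uniformly bounded. They tend to $0$ for $x\ne y$ as $r\to0$. By dominated convergence, $\avg{\G[u^q\sigma]}_B=o(r^{2-N})$. Hence $\avg u_B\ge cr^{2-N}$ for small $r$, and
\[
\int_Bu^q\,d\sigma\ge c\,r^{\theta-q(N-2)}\ge c>0.
\]
This is impossible, since the left-hand side tends to $0$ with $r$. So the only sigma-moderate solution in $\Om\setminus\{y\}$ is zero.\qed

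\end{document}
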